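# Resolved luminescence from highly excited nanorings: universal distribution of many-body line intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider emission from a ring of degenerate electrons and holes beyond the approximation of a linear spectrum. Band curvature splits each Luttinger-liquid line into a multiplet, which contains $e^{O(\sqrt N)}$ transitions at $N$ level spacings from the threshold. We determine how the intensity is shared among them. For $\ln^2N\ll\ln k\ll\sqrt N$, the $k$-th brightest transition has relative intensity $k^{-1}\exp[-(A+o(1))\ln^2k/\ln^3(N/\ln^2k)]$. For short-range forces $A=3\pi^2/16$, *independently of the interaction strength*. The interaction controls instead the number of lines that carry almost all of the light. This number is $\exp[(\kappa+o(1))\ln^2N]$, and we find $\kappa$ and the accompanying large-deviation function explicitly.

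## I. Introduction

The luminescence of a quantum dot becomes richer as more carriers are excited, because recombination can leave the remaining carriers in an excited state [1]. In ring-shaped dots [2] the carriers are one-dimensional, which makes this shake-up accessible to bosonization.

Shahbazyan, Perakis and Raikh [3] used a two-component Luttinger liquid to obtain a spectrum of the form

$$
I(\omega)\propto\sum_{mn}C_{mn}\,\delta(\omega+m\Delta_1+n\Delta_2),\tag{1}
$$

where $\Delta_{1,2}$ are renormalized level spacings. They evaluated the $C_{mn}$ and found a power-law distribution of peak heights, with an exponent that depends on the interaction. Each peak in Eq. (1), however, collects a very large number of final states. These are degenerate only because the dispersion has been linearized.

Curvature has since been incorporated into the nonlinear Luttinger liquid [4]. Matrix elements for individual final states and their sum rules are known, for one component [5] and for several [6]. They coincide with the z-measures on partitions [7]. The statistics of matrix elements has been studied between highly excited states of integrable models [8,9]. For transitions from the ground state, the spreading of weight over ever more states is familiar from numerical summations [10]. To our knowledge, the law of this spreading has not been obtained.

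The purpose of this paper is to derive that law. We order the transitions by intensity and find the $k$-th intensity uniformly over almost the whole logarithmic range of ranks, Eq. (9). We then treat the bright lines more precisely, Eq. (13). The weights themselves, recalled in Sec. II, are not new. The two laws are new, and they are proved in the Appendices.

## II. Emission from a nonlinear Luttinger liquid ring

We take spinless electrons ($j=1$) and holes ($j=2$) on a ring of circumference $2\pi$, with $\hbar=1$. With $\psi_{j\pm}\propto e^{i(\vartheta_j\pm\phi_j)}$, the linear Hamiltonian is

$$
H_0=\frac1{2\pi}\int dx\Big[\sum_jv_j(\partial\vartheta_j)^2+\sum_{jl}(v_j\delta_{jl}+u_{jl})\,\partial\phi_j\partial\phi_l\Big].
$$

It is diagonalized in the standard way (see, e.g., Ref. [11]). Let the orthogonal matrix $O$ diagonalize $\sqrt{v_jv_l}\,(v_j\delta_{jl}+u_{jl})$, with eigenvalues $\Delta_a^2>0$. The canonical substitution

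$$
\phi_j=\sum_aO_{ja}\sqrt{v_j/\Delta_a}\,\Phi_a,\qquad \vartheta_j=\sum_aO_{ja}\sqrt{\Delta_a/v_j}\,\Theta_a
$$

gives four free chiral branches $b=(a,\pm)$. In terms of the fields $\Theta_a\pm\Phi_a$, the pair operator $\psi_{2-}\psi_{1+}$ is an exponential with charges

$$
\beta_{a\pm}=\frac12\sum_jO_{ja}\Big[\sqrt{\Delta_a/v_j}\pm(-1)^{j-1}\sqrt{v_j/\Delta_a}\Big].\tag{2}
$$

The mirror operator $\psi_{2+}\psi_{1-}$ gives a second family of lines, to which the same analysis applies.

For $u_{11}=u_{22}=-u_{12}=u$ and $v_1\ne v_2$, to first order in $u$,

$$
\beta_{1+}=\beta_{2-}=1-\frac{u}{2(v_1+v_2)},\qquad
-v_1\beta_{1-}=v_2\beta_{2+}=\frac{u(v_1+v_2)}{4(v_1-v_2)}.\tag{3}
$$

The first-order shift of $\beta_{1+}$ is the usual excitonic enhancement of the edge [12]. It is absent in Ref. [3]. The diagonalization there requires a real symmetric matrix, with off-diagonal entry proportional to $u_{12}$, to have only zero eigenvalues. This is possible only for $u_{12}=0$.

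To include curvature we add to each branch a multiple of

$$
D=\frac{\sqrt\theta}{2}\sum_{p,q>0}(a_{-p-q}a_pa_q+{\rm h.c.})+\frac{1-\theta}2\sum_{p>0}(p-1)a_{-p}a_p ,\tag{4}
$$

where $[a_p,a_{-q}]=p\delta_{pq}$ and $\theta=\theta_b>0$. Short-range forces correspond to $\theta=1$, where $D$ describes free quasiparticles with a parabolic spectrum [4]. A $1/x^2$ tail of the potential gives $\theta\ne1$, the quantum Benjamin–Ono model [13].

With $a_{-p}=\sqrt\theta\,p_p$, where $p_p$ denotes the power sum of degree $p$, the eigenstates of $D$ are Jack functions of parameter $1/\theta$ [14]. They are labeled by Young diagrams $\lambda$, with row lengths $\lambda_i$ and column lengths $\lambda'_j$. For a box $(i,j)$ define

$$
c=j-1-\theta(i-1),\qquad \eta=\lambda_i-j+\theta(\lambda'_j-i).
$$

The eigenvalue of $D$ is $\sum_\square c$. We allow higher dispersion terms that are diagonal in the same basis, so that a branch has energy $\Delta_a|\lambda|+\sum_\square\epsilon_b(c)$. This defines our model. The multiset of the $c$'s determines $\lambda$, so for generic functions $\epsilon_b$ different final states give different lines.

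In each branch, recombination creates the coherent state $\exp(\beta\sum_pa_{-p}/p)|0\rangle$. The Cauchy identity and the specialization formula for Jack functions [14] give its squared overlaps with the normalized eigenstates:

$$
w(\lambda)=\prod_{\square\in\lambda}\frac{(z+c)^2}{(\eta+1)(\eta+\theta)},\qquad z=\beta\sqrt\theta,\qquad
\sum_{|\lambda|=n}w(\lambda)=\frac{(\beta^2)_n}{n!}.\tag{5}
$$

Here $(x)_n$ is the rising factorial. These are the z-measure weights [7]. Integration over the recombination point imposes momentum conservation. Thus, up to a common factor, the intensity of a line is

$$
I=\prod_bw_b(\lambda^b),\qquad n_{1+}+n_{2+}=n_{1-}+n_{2-},\qquad n_b=|\lambda^b|.\tag{6}
$$

We call the $n_b$ *levels*, and the lines with given levels a *multiplet*. Summing Eq. (6) at fixed $m=n_{1+}+n_{1-}$ and $n=n_{2+}+n_{2-}$ gives $C_{mn}$. For $u_{12}=0$ it reproduces the strengths of Ref. [3].

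## III. Many-body structure of the resolved spectrum

Fix $0<c_0<1$. Consider any group of multiplets whose levels are all at most $N$, and in which at least one multiplet has all levels at least $c_0N$. An example is one peak of Eq. (1) with $m$ and $n$ comparable. Let $I_1\ge I_2\ge\dots$ be the intensities of all lines in the group, normalized to unit sum.

We exclude resonant charges by requiring, in each branch,

$$
\sup_{d\ge1}\frac1d\sum_{i=0}^{d-1}\ln\frac1{\|z-\theta i\|}<\infty,\tag{7}
$$

where $\|\cdot\|$ is the distance to the nearest integer. For $\theta=1$ this says only that $\beta$ is not an integer, which by Eq. (3) holds for all small $u\neq0$. For any $\theta$ it holds for almost every $z$, by the ergodic theorem. Some such condition is necessary, since for free carriers the shake-up lines vanish.

Introduce

$$
\ell=\ln N,\quad L=\ln\frac N{\ln^2k},\quad Q=\frac{\ln^2k}{L^3},\quad
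A_\theta=\frac{3\pi^2\theta}{(1+\theta)^2},\quad \frac1A=\sum_b\frac1{A_{\theta_b}}.\tag{8}
$$

**Rank law.** *There is a constant $L_0$ such that, for all $k\ge N$ with $L\ge L_0$,*

$$
\boxed{\ \ln\frac1{kI_k}=AQ+O(R),\qquad R=\ell+Q^{3/4}\ell^{1/4}+Q\,\frac{\ln L}L .\ }\tag{9}
$$

*The same estimate holds for $-\ln\sum_{j>k}I_j$. The constant $L_0$ and the implied constants depend only on $\theta_b$, $z_b$ and $c_0$.*

Equation (9) is our main result. For $k<N$, monotonicity gives $0\le\ln(1/kI_k)=O(\ell)$. The remainder $R$ is $o(Q)$ whenever $\ln^2N\ll\ln k\ll\sqrt N$, while the whole group contains only $e^{O(\sqrt N)}$ lines. The charges $\beta_b$ have dropped out of the leading term. For short-range forces $A=3\pi^2/16$.

The following picture, for one branch with $\theta=1$, motivates the proof. Suppose there are $f(y)$ particles and as many holes per unit logarithm $y$ of momentum. They can be placed in about $\exp(2\int yf\,dy)$ ways. The weight of each placement is the inverse of this number times a Coulomb factor $\exp(-\pi^2\int f^2dy)$. At a fixed number of placements the best choice is $f\propto y$ on an interval of length $L$, which gives $A_1=3\pi^2/4$.

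Equation (9) determines the distribution of peak heights. For $\ln(1/\mathcal C)\gg\ell$ and $\ln(1/\mathcal C)=N^{o(1)}$, the number $\mathcal N$ of lines brighter than $\mathcal C$ obeys

$$
\ln\mathcal N\simeq\frac{\ell^3}{2A}\left[\sqrt{1+4A\ell^{-3}\ln(1/\mathcal C)}-1\right].\tag{10}
$$

For $\ln(1/\mathcal C)\ll\ell^3$ this is Zipf's law, $\mathcal N=\mathcal C^{-1+o(1)}$. Unlike the exponent found for unresolved peaks [3], this one does not depend on the interaction.

The moments of order $0<q<1$ are also universal:

$$
\ln\sum_kI_k^{\,q}=\frac{(1-q)^2}{4Aq}\,\ln^3N\,[1+o(1)].\tag{11}
$$

To see this, group the ranks into $O(\sqrt N)$ dyadic blocks and maximize $(1-q)\ln k-qAQ$. Ranks beyond the range of Eq. (9) have $I_k\le e^{-{\rm const}\cdot N}$ and do not contribute.

We now turn to $\ln k\sim\ell^2$, where the interaction does matter. Take $\theta_b=1$ and $2\beta_b\notin\mathbb Z$, and let *all* levels in the group lie between $c_0N$ and $N$. Define

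$$
\psi_b(g)=\frac1{\pi^2}\,{\rm arsinh}^2\!\big(|\sin\pi\beta_b|\sqrt{e^g-1}\big),\qquad
\Psi(\gamma)=\sum_b\int_0^1\psi_b(2\gamma y)\,dy,\tag{12}
$$

with $\psi_b$ continued analytically to $g<0$. Let $J(y)=\sup_\gamma[\gamma y-\Psi(\gamma)]$.

**Bright lines.** *For fixed $y>0$ and $k=\lfloor e^{y\ell^2}\rfloor$,*

$$
\begin{aligned}
\sum_{j\le k}I_j&=N^{-J(y)+o(1)}\quad(y<\kappa),\\
\sum_{j>k}I_j&=N^{-J(y)+o(1)}\quad(y>\kappa),
\end{aligned}
\qquad\quad
\kappa=\sum_b\frac{\sin^2\pi\beta_b}{\pi^2}.\tag{13}
$$

The function $J$ vanishes only at $y=\kappa$. Collecting any fixed fraction of the light, strictly between 0 and 1, therefore takes $\exp[(\kappa+o(1))\ln^2N]$ lines. At weak coupling $\kappa=O(u^2)$. For large $y$ we have $J\simeq3\pi^2y^2/16$, so Eq. (13) crosses over to the universal law (9).

The combination $\pi^{-2}\sin^2\pi\beta$ is the known density of excited quasiparticles per logarithmic scale for z-measures [15]. The function ${\rm arsinh}^2$ is familiar from counting statistics [16].

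## IV. Conclusions

We have obtained the distribution of intensities among the individual many-body transitions of an electron–hole ring, including interband coupling and curvature. The light is carried by a number of lines set by the interaction. Beyond them, the intensities follow a law with no adjustable parameter for short-range forces. The same law gives the least number of final states that a form-factor summation needs for a prescribed high accuracy.

The results are exact asymptotics for the effective model of Sec. II, which is meant for $N$ much smaller than the number of carriers. We have not derived this model from a microscopic Coulomb Hamiltonian. If only the term (4) is kept, many final states remain degenerate, and the laws refer to transitions rather than distinct frequencies. Nonintegrable corrections may mix such states and are not treated. Since the expansion parameter is logarithmic, only the first stages of this structure can be expected to be visible in existing rings.

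## Appendix A

Here we express $w(\lambda)$ as a Coulomb energy, adapting the hook integral of Ref. [17]. Below, $C$ denotes constants independent of $N$, $k$ and $\lambda$. We treat one branch unless stated otherwise.

Draw box $(i,j)$ as the rectangle $[j-1,j]\times[\theta(i-1),\theta i]$ in the $(X,Y)$ plane. Let $\sigma(x)$ be the extent in $X$ of the part of the line $X-Y=x$ inside the diagram, and put $h=\sigma(0)$. The measure $\nu=-\sigma'dx$ has density $+1$ on $P_+$ and $-1$ on $-P_-$, where

$$
P_+=\mathbb R_+\cap\bigcup_i\big(\lambda_i-\theta i,\ \lambda_i-\theta i+\theta\big),\qquad
P_-=\mathbb R_+\cap\bigcup_j\big(\theta\lambda'_j-j,\ \theta\lambda'_j-j+1\big).
$$

Both sets have length $h$, and $\int|x|\,d|\nu|=\theta|\lambda|$. The energy

$$
\mathcal E(\nu)=-\iint\ln|x-y|\,d\nu\,d\nu=\frac12\iint\Big[\frac{\sigma(x)-\sigma(y)}{x-y}\Big]^2dx\,dy\tag{A1}
$$

is a nonnegative quadratic form on neutral measures.

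Parametrize the boundary of the diagram by $x$. The set $V$ where it runs parallel to the $Y$ axis has indicator $1_{x<0}-\sigma'$. A point of the diagram corresponds, with unit Jacobian, to the ends $x\in V$ and $y\notin V$ of its row and column. Here $y<x$, and the hook length is $x-y$. Inserting the indicators and integrating by parts gives

$$
\iint_\lambda\big[2\ln({\rm hook})-2\ln|X-Y|\big]\,dX\,dY=\mathcal E(\nu).\tag{A2}
$$

Let $\langle\cdot\rangle$ denote the average over one box, and let $G(x)=\frac12\ln(1+x^2)$. The mean hook length is $\eta+(1+\theta)/2$, and the mean of $x$ is $c+(1-\theta)/2$. Taylor expansion gives

$$
\ln[(\eta+1)(\eta+\theta)]=\langle2\ln{\rm hook}\rangle+O\big((1+\eta)^{-2}\big),
$$

$$
2\ln|z+c|=\langle2\ln|x|\rangle+(2z+\theta-1)\langle G'\rangle+O\big((1+c^2)^{-1}\big)+2\min(0,\ln|z+c|).
$$

The first $\lceil h/\theta\rceil$ rows and the first $\lceil h\rceil$ columns cover the diagram. Along each of them, $c$ and $\eta$ change monotonically by at least $\min(1,\theta)$ per step. The two $O$ terms therefore sum to $O(h)$.

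Boxes with $|z+c|<1$ lie in the first $O(h)$ rows, at most two in each. In row $i$ they satisfy $|z+c|\ge\|z-\theta(i-1)\|$. By Eq. (7), the last term also sums to $O(h)$. Since a box has area $\theta$ and $\int\sigma G'dx=\int G\,d\nu$, we obtain

$$
-\ln w(\lambda)=\frac1\theta\Big[\mathcal E(\nu)-(2z+\theta-1)\int G\,d\nu\Big]+O(h).\tag{A3}
$$

## Appendix B

Here we bound the intensities from above. Let $\rho\ge2$ with $\Lambda=\ln(N/\rho^2)\ge2$. Write $\ln_+=\max(0,\ln)$ and set

$$
s(x)=\min\{\Lambda,\ln_+(|x|/\rho)\},\qquad S(\lambda)=\frac1\theta\int_{P_+}s\,dx+\int_{P_-}s\,dx .
$$

We show that for any fixed $B$, for $|\lambda|\le N$ and for $0\le t\le B\rho/\Lambda$,

$$
\sum_{|\lambda|\le N}e^{-S+Bh}\le e^{C\rho\Lambda},\tag{B1}
$$

$$
w\,e^{tS}\le\exp\Big[-S+\frac{t^2\Lambda^3}{4A_\theta}+C(h+\rho^2+\ell)\Big].\tag{B2}
$$

*Proof of (B1).* List the positive numbers among $x_i=\lambda_i-\theta(i-1)$ and $y_j=\theta\lambda'_j-j+1$. Every box lies in a listed row or column, so the two lists determine $\lambda$.

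Put $\theta_*=\min(1,\theta)$. Entries of one list are at least $\theta_*$ apart, and so are the possible values of any given entry. Hence the two sets of integers $\lfloor x_i/\theta_*\rfloor$ and $\lfloor y_j/\theta_*\rfloor$ also determine $\lambda$.

The sum of all entries is at most $(1+\theta)N$. Moreover, $S-Bh$ equals the sum of $s$ over the entries, up to $O(1)$ per entry. The left side of (B1) is therefore at most

$$
e^{C\rho}\prod_{m\ge0}\Big(1+Ce^{-s(\theta_*m)-\rho\theta_*m/N}\Big)^2 .
$$

The sum of the exponentials over $m$ is $O(\rho+\rho\Lambda+e^{-\Lambda}N/\rho)=O(\rho\Lambda)$. This proves (B1).

*Proof of (B2).* We use Onsager's smearing [18]. Spread the charge at each $x$ uniformly over the circle of radius $r_x=|x|/\rho$ centered at $x$ in the complex plane, and call the result $\tilde\nu$.

The potential of such a circle at a point $p$ is $-\ln\max(|p-x|,r_x)$. Opposite charges stay in opposite half-planes, so their interaction is unchanged. The interaction of two like charges decreases by at least $\ln_+(r_x/|x-y|)$. Keeping only pairs within the same row or column interval gives

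$$
\mathcal E(\nu)\ge\mathcal E(\tilde\nu)+\theta\int_{P_+}s\,dx+\int_{P_-}s\,dx-Ch
=\mathcal E(\tilde\nu)+\theta S+(\theta-1)\int s\,d\nu-Ch.\tag{B3}
$$

Let $\bar s=s$ for $|p|\le N/\rho$, and let $\bar s$ decrease linearly in $\ln|p|$ to zero at $|p|=eN/\rho$. Define a function $F$ on the plane by

$$
2F=\frac{t(1+\theta)}2\,\bar s\,\Big(1-\frac{2|\arg p|}\pi\Big)+(1-\theta)\Big(1+\frac t2\Big)s+(2z+\theta-1)\,G\big(\min\{|p|,(1+\theta)N\}\big).
$$

We have

$$
\theta S=\tfrac{1+\theta}2\int s\,{\rm sgn}(x)\,d\nu+\tfrac{1-\theta}2\int s\,d\nu .
$$

The $|\nu|$-mass beyond $N/\rho$ is at most $\theta\rho$, so replacing $s$ by $\bar s$ in the first term changes $tS$ by $O(t\Lambda\rho)=O(\rho^2)$. Also $|\nabla F|\le C\rho/|p|$, so $\int F\,d(\nu-\tilde\nu)=O(h)$. Equations (A3) and (B3) now give

$$
-\ln w-tS\ge S+\frac1\theta\Big[\mathcal E(\tilde\nu)-2\int F\,d\tilde\nu\Big]-C(h+\rho^2).
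$$

Let $U$ be the potential of $\tilde\nu$. Then $\mathcal E(\tilde\nu)=\frac1{2\pi}\int|\nabla U|^2$ and $\int F\,d\tilde\nu=\frac1{2\pi}\int\nabla F\cdot\nabla U$. The bracket is therefore at least $-\frac1{2\pi}\int|\nabla F|^2$.

The radial derivative contributes $O(\rho^2+\ell)$ to $\frac1{2\pi}\int|\nabla F|^2$. The angular derivative contributes

$$
\frac{t^2(1+\theta)^2}{4\pi^2}\int\bar s^2\,d\ln|p|=\frac{t^2(1+\theta)^2}{12\pi^2}(\Lambda^3+\Lambda^2)=\frac{\theta t^2\Lambda^3}{4A_\theta}+O(\rho^2).
$$

This proves (B2).

*Four branches.* Now let $S$ be the sum over the branches. Put $\xi=\ln k\ge\ell\ge L$ and $\rho=2+\xi/L^2$. Then

$$
0\le\Lambda-L=O(\ln L),\qquad \rho^2=O(1+Q/L),\qquad \rho\Lambda=O(L+\sqrt{QL}).
$$

By (B1), at most $k/2$ states have $S\le S_0=\xi-C'\rho\Lambda$, for a suitable constant $C'$.

Choose $t=2A\max(S_0,0)/\Lambda^3$, which is $O(\rho/\Lambda)$. By (B1) and (B2), the states with $S>S_0$ have total weight at most

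$$
\exp\Big[-\frac{A\max(S_0,0)^2}{\Lambda^3}+C(\rho\Lambda+\rho^2+\ell)\Big]\le e^{-AQ+CR}.
$$

By Eq. (5), normalizing the group changes weights by a factor $N^{O(1)}$. At least $k/2$ of the $k$ brightest lines have $S>S_0$. Hence both $kI_k$ and $\sum_{j>k}I_j$ are at most $e^{-AQ+CR}$.

## Appendix C

Here we construct enough bright lines to match this bound. Let $c_0N\le n\le N$ and $L\ge L_0$, and let $h\ge\theta$ be an integer with $h^2e^L\le N$. We show that there is a number $m_L=2L/3+O(\ln L)$, independent of $h$, with the following property. With $\Sigma=(1+1/\theta)hm_L$, at least $e^{\Sigma-C(h+\ell)}$ diagrams of size $n$ satisfy

$$
-\ln w\le\Sigma+\frac{4\pi^2h^2}{3\theta L}\Big(1+\frac C{L^2}\Big)+C\Big[h+\ell+h\sqrt{(h+\ell)/L}\,\Big].\tag{C1}
$$

*A smooth profile.* Put $f=2h/(L^2-1)$. Define $\zeta(m)$ for $0\le m\le h$ by

$$
m=f(v^2-1)/2,\qquad\zeta=C_1fe^v,\qquad1\le v\le L,
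$$

where $C_1$ is a large constant. The derivative $\zeta'=C_1e^v/v$ is increasing. Let $m_L$ be the average of $\ln\zeta'$ over $m$; it has the stated form.

Let $\nu_0$ be the image of $dm$ under $\zeta$, minus its mirror image. Since $\int_{\mathbb R}\ln\coth(|v|/2)\,dv=\pi^2/2$, Young's inequality gives

$$
\mathcal E(\nu_0)=2f^2\iint vv'\ln\coth\frac{|v-v'|}2\,dv\,dv'\le\frac{\pi^2f^2L^3}3 .\tag{C2}
$$

*A random diagram.* Write $h=\theta r+\delta$, with $r$ an integer and $0\le\delta<\theta$. Divide the negative support of $\nu_0$ into $h$ cells of mass 1. On the positive side, take a remainder cell $[0,\zeta(\delta)]$, followed by $r$ cells of mass $\theta$. Number the cells of each side from the outside in.

Choose integers $\lambda_1,\dots,\lambda_r$ and $\lambda'_1,\dots,\lambda'_h$ independently and uniformly, subject to each row or column interval of Appendix A lying in its own cell. For large $C_1$, a cell of length $d$ offers a number of choices comparable to $d$.

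The ordering of the cells makes both sequences nonincreasing, with $\lambda_r\ge h$ and $\lambda'_h\ge r$. The union of these rows and columns is therefore a diagram. Its measure $\nu$ consists of the chosen intervals and the fixed interval $(0,\delta)$, and $\sigma(0)=h$.

Comparing sums with the integral of the monotone function $\ln\zeta'$ gives

$$
\theta\sum_{\rm rows}\ln d=hm_L+O(h+L),\qquad\sum_{\rm columns}\ln d=hm_L+O(h+L).\tag{C3}
$$

The number of diagrams is thus $e^{\Sigma+O(h+L)}$.

*Its mean energy.* Let $\bar\nu$ be the mean of $\nu$. By independence, the mean of $\mathcal E(\nu)$ is $\mathcal E(\bar\nu)$ plus the mean fluctuation energies of the cells. These are at most $\theta^2\ln d+C$ for a row and $\ln d+C$ for a column. By (C3), their sum is at most $\theta\Sigma+C(h+L)$.

To compare $\bar\nu$ with $\nu_0$ we use two facts.

1. For neutral measures on disjoint intervals, $\mathcal E(\sum\nu_i)\le2\sum\mathcal E(\nu_i)$. This follows from (A1), because at most two terms contribute for any pair $x,y$.
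2. A neutral measure of bounded total variation and density at most $M$, on an interval of length $d$, has energy at most $C[1+\ln_+(Md)]$. Indeed, opposite charges are at most $d$ apart, and the density bound limits the energy of like charges.

For $\bar\nu-\nu_0$ on an ordinary cell, $Md\le C\max\zeta'/\min\zeta'$. The logarithms of these ratios sum to $O(L)$. The remainder cell contributes $O(\ell)$. Therefore

$$
\sqrt{\mathcal E(\bar\nu)}\le\sqrt{\mathcal E(\nu_0)}+C\sqrt{h+\ell}.
$$

Next, $G$ is even and is monotone on each half-line, and $\nu$ and $\nu_0$ have equal mass in each cell. Hence $\int G\,d\nu=O(\ell)$. By (A3) and (C2), the *mean* of $-\ln w$ obeys (C1).

This mean is $O(N)$, while Eq. (5) gives $-\ln w\ge-C\ell$ for every diagram. By Markov's inequality, a fraction at least $N^{-C}$ of the diagrams obey (C1) individually, after increasing $C$.

*Fixing the size.* We have $\theta|\lambda|\le2h\zeta(h)\le CN/L^2$. For large $L_0$, therefore, $|\lambda|\le n/4$ and $\nu$ is supported in $[-n/4,n/4]$. Add the missing $n-|\lambda|$ boxes to the first row. This moves its interval into $[n/2,n]$ and leaves $h$ unchanged.

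The other charges total $-\theta$ and lie to the left of this interval. Their potential at a point $x$ of the old interval is at least $\theta\ln x$. On the new interval it is at most $\theta\ln n+C\int|y|\,d|\nu|/n=O(\ell)$. The energy thus rises by at most $C\ell$, and $\int G\,d\nu$ changes by $O(\ell)$. The map is at most $n$-to-one. This proves (C1).

*Four branches.* Use a multiplet whose levels are all at least $c_0N$, and take $L$ from Eq. (8). In each branch choose the least integer $h_b\ge\theta_b$ for which the count above is at least $\exp(A\xi/A_{\theta_b})$. The product of the four counts is then at least $k$.

We have $h_b=O(\xi/L)$, so $h_b^2e^L\le N$. Since $\ell=L+2\ln\xi=O(L+\xi/L)$, we also have

$$
\Sigma_b=\frac{A\xi}{A_{\theta_b}}+O(L+\xi/L).
$$

The second term of (C1) equals $A_{\theta_b}\Sigma_b^2L^{-3}[1+O(\ln L/L)]$. Summing over branches and using $\xi/L=\sqrt{QL}$, we find $k$ lines with $-\ln I\le\xi+AQ+CR$.

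Together with Appendix B and the inequality $\sum_{j>k}I_j\ge kI_{2k}$, this proves the rank law.

## Appendix D

Here we derive Eq. (13). For $\theta=1$, a diagram has $h$ particles $p_i=\lambda_i-i$ and $h$ holes $q_i=\lambda'_i-i$. Its weight is a Cauchy determinant [5,15]:

$$
w=\Big(\det\Big[\frac{\sin\pi z}\pi B_z(p_i,q_j)\Big]\Big)^2,\qquad
B_z(p,q)=\frac{\Gamma(p+1+z)\Gamma(q+1-z)}{p!\,q!\,(p+q+1)} .
$$

Put $T=\sum_i\ln[(p_i+1)(q_i+1)]$. For $\rho=2$ we have $S=T+O(h)$. Then (B1), and (B2) at $t=0$, give

$$
\sum_{|\lambda|\le N}e^{-T+Bh}\le N^C,\qquad w\le N^Ce^{-T+Ch}.\tag{D1}
$$

The same bounds hold for sizes up to any fixed power of $N$.

Fix a real $\gamma$ and define $Y_n=\sum_{|\lambda|=n}w\,e^{\gamma T/\ell}$. The one-row diagram shows that $Y_n\ge N^{-C}$. Since $T\le Ch\ell$, Eq. (D1) shows that diagrams with $h>\ell^2$ contribute at most $N^Ce^{-\ell^2}$ to the sums below. They can be dropped.

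*A determinant.* Let $Z_M$ be the sum of $we^{\gamma T/\ell}$ over diagrams inside an $M\times M$ square, with $M=N^a$ and $0<a<2$. By the Cauchy–Binet formula, $\ln Z_M=\mathcal D(K)$, where

$$
\mathcal D(K)=\ln\det(1+K^TK),\qquad K_{pq}=\frac{\sin\pi z}{\pi}\,[(p+1)(q+1)]^{\gamma/2\ell}B_z(p,q),\qquad 0\le p,q<M.
$$

The matrix $B_z+B_{z-1}$ has rank one. Let $\delta$ be $z$ minus the nearest integer, so that $0<|\delta|<1/2$, and let $K_\delta$ be $K$ with $z$ replaced by $\delta$. Then $K=\pm K_\delta+W$, where $W$ has bounded rank.

The matrix $K_\delta$ is uniformly bounded, by Hilbert's inequality. Weyl's inequalities for singular values then give

$$
\mathcal D(K)=\mathcal D(K_\delta)+\mathcal D(W)+O(1).
$$

The dependence of $W$ on $\gamma$ is through diagonal factors bounded above and below. Hence $\gamma$ changes $\mathcal D(W)$ only by $O(1)$.

In the Hilbert–Schmidt norm,

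$$
|\mathcal D(K)-\mathcal D(K')|\le\|K-K'\|_2\,(\|K\|_2+\|K'\|_2).
$$

Since $\|K_\delta\|_2^2=O(\ell)$, we may alter $K_\delta$ by any operator of squared norm $o(\ell)$.

Regard $K_\delta$ as a step kernel and pass to logarithmic variables $x,y\in[0,a\ell]$. By Stirling's formula it differs by $O(1)$ in norm from the kernel

$$
\frac{\sin\pi\delta}\pi\,e^{\gamma(x+y)/2\ell}\,\frac{e^{\delta(x-y)}}{2\cosh[(x-y)/2]} .
$$

Cut the interval into blocks of length about $\sqrt\ell$. Drop the couplings between blocks, freeze the factor $e^{\gamma(x+y)/2\ell}$ in each block, and periodize each block. The last factor decays exponentially, so these changes have total squared norm $O(\sqrt\ell)$.

Fourier series diagonalize the blocks. The Fourier transform of the last factor has squared modulus $\pi^2/(\cosh^2\pi\tau-\sin^2\pi\delta)$. Hence

$$
\ln\frac{Z_M(\gamma)}{Z_M(0)}=\frac\ell{2\pi}\int_0^a\!dy\int_{\mathbb R}\!d\tau\,\ln\Big[1+\frac{(e^{2\gamma y}-1)\sin^2\pi z}{\cosh^2\pi\tau}\Big]+o(\ell)=\ell\int_0^a\psi(2\gamma y)\,dy+o(\ell).
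$$

The last step uses $\int_{\mathbb R}\ln(1+\sinh^2x/\cosh^2\pi\tau)\,d\tau=2x^2/\pi$.

*Fixing the size.* Let $\mathcal Y_M=\sum_{n\le M}Y_n$. Up to the dropped terms, $\mathcal Y_M\le Z_M\le\mathcal Y_{2\ell^2M}$. At $\gamma=0$, Eq. (5) shows that $\mathcal Y_M$ is comparable to $M^{z^2}$. Thus

$$
\ln\mathcal Y_{N^a}=\ell\,\Xi(a)+o(\ell),\qquad\Xi(a)=\int_0^a[z^2+\psi(2\gamma y)]\,dy.\tag{D2}
$$

The function $\Xi$ is strictly increasing, because $\psi>-\delta^2\ge-z^2$.

Let $n'\le n\le2N$. In a diagram of size $n'$ with $h\le\ell^2$, the longer of the first row and first column has length at least $n'/2\ell^2$. Add $n-n'$ boxes to it. If it is the row, $w$ depends on $p_1$ through

$$
\Big[\frac{\Gamma(p_1+1+z)}{p_1!\,(p_1+q_1+1)}\Big]^2\prod_{j>1}\Big[\frac{p_1-p_j}{p_1+q_j+1}\Big]^2 .
$$

The product increases with $p_1$, and the first factor behaves as a power of $p_1+1$. The case of a column is symmetric. The map is at most two-to-one, so

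$$
Y_n\ge(C\ell^2n/n')^{-C}\,Y_{n'}.\tag{D3}
$$

Now let $c_0N\le n\le N$. Comparing $Y_n$ with all sizes in $[n,2n]$ gives $Y_n\le e^{o(\ell)}\mathcal Y_{2n}/n$. Conversely, since $\Xi$ is strictly increasing, for any $\varepsilon>0$ some $n'\in[N^{1-\varepsilon},n]$ has $Y_{n'}\ge\mathcal Y_n/2n$. Applying (D3) and letting $\varepsilon\to0$ yields

$$
\ln Y_n=\ell\,[\Xi(1)-1]+o(\ell),
$$

uniformly in $n$.

*From $T$ to rank.* Draw a line of the group with probability equal to its intensity, and let $T$ now be the sum over branches. Within a multiplet the branches are independent. Dividing $Y_n$ by its value at $\gamma=0$ therefore gives

$$
\ell^{-1}\ln\langle e^{\gamma T/\ell}\rangle\to\Psi(\gamma).
$$

The function $\Psi$ is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [19], $T/\ell^2$ obeys a large-deviation principle with speed $\ell$ and rate $J$. The range of $\Psi'$ is $(0,\infty)$, so $J$ is finite and continuous there. Its only zero is $\Psi'(0)=\kappa$.

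By (D1), fewer than $k=\lfloor e^{y\ell^2}\rfloor$ lines have $T\le(y-\varepsilon)\ell^2$. In each branch $T\ge2\ln h!$, so $h=o(T)$ for large $T$. Then (D1) also shows that any $k$ lines with $T>(y+\varepsilon)\ell^2$ carry at most $e^{-\varepsilon\ell^2/2}$. Consequently,

$$
{\rm Prob}\big[T\le(y-\varepsilon)\ell^2\big]\le\sum_{j\le k}I_j\le{\rm Prob}\big[T\le(y+\varepsilon)\ell^2\big]+e^{-\varepsilon\ell^2/2}.
$$

Applying the large-deviation principle to these bounds and their complements, and letting $\varepsilon\to0$, gives Eq. (13).
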